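\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\Be}{\mathrm B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Multiset designs and constant-weight codes in $\ell_1$-metric for every weight and distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Constant-weight codes in $\ell_1$-metric over the non-negative integers are the building blocks of duplication-correcting codes for DNA storage. We study their maximum size $A(n,d,w)$ for an arbitrary fixed weight $w$ and distance $d=2(w-\tau+1)$. We prove that $A(n,d,w)\le\binom{n+w-1}{\tau}/\binom{w}{\tau}+O(n^{\lceil\tau/2\rceil})$, and that the main term is attained whenever $n$ is large and the divisibility conditions for a Steiner system $S(\tau,w,n+w-1)$ hold. For these lengths the optimal size is thus determined up to roughly its square root. The codes come from an existence theorem for designs whose blocks are multisets: for every strength, block size and index, the divisibility conditions are sufficient for all large orders.
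\end{abstract}
\begin{IEEEkeywords}
DNA storage, constant-weight code, $\ell_1$-metric, multiset design, Steiner system, symmetric function.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{F}{inding} the largest constant-weight code (CWC) with given parameters is a classical problem shared by coding theory and design theory \cite{GS,BSSS}. A binary code of length $n$, weight $w$ and distance $2(w-\tau+1)$ has at most $\binom n\tau/\binom w\tau$ words, with equality exactly for Steiner systems. For fixed $w$ and $\tau$, R\"odl \cite{Rodl} showed that this bound is asymptotically tight. Keevash \cite{K1} proved that it is attained for all large $n$ satisfying the divisibility conditions; see also \cite{GKLO}.

This paper concerns the same problem for CWCs in $\ell_1$-metric over the non-negative integers, whose maximum size is denoted by $A(n,d,w)$. Jain et al.\ \cite{JFSB} showed that optimal codes correcting tandem duplications of a fixed length in live DNA are assembled from optimal codes of this kind. The same objects are the multiset codes for permutation channels studied by Kova\v{c}evi\'c and Tan \cite{KT}. At distance four, their sizes are the spreading numbers of Geramita, Gregory and Roberts \cite{GGR}.

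Chen, Ma and Zhang \cite{CMZ} determined $A(n,d,w)$ for $w\le4$ and raised the general problem. They also treated ternary codes of distance $2w-2$, a case completed for large $n$ by Wei, Chen and Zhang \cite{WCZ}. Recently Kreindel, Essayag and Zabokritskiy \cite{KEZ} obtained the leading term of $A(n,2w-4,w)$ from work of Wei and Zhang on ternary codes, and computed the fractional packing bound for $w=d=4$. Distance four with fixed prime length and growing weight is treated in \cite{Zab}. For general fixed $w$ and $d$, we know of nothing beyond the leading term, which follows from R\"odl's theorem. That term is the same as for binary codes, so it does not show what is gained by allowing entries larger than one. On the design side, blocks with repeated points go back at least to extended triple systems \cite{JM} and multi-set designs \cite{AHM}, but we are not aware of an existence theorem for general strength and block size.

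Fix $w>\tau\ge1$, let $d=2(w-\tau+1)$, and put
\[
S(n)=\binom{n+w-1}{\tau}\Big/\binom w\tau .
\]
Call $n$ \emph{admissible} if $\binom{w-i}{\tau-i}$ divides $\binom{n+w-1-i}{\tau-i}$ for all $0\le i<\tau$. These are the size and the divisibility conditions of a Steiner system on $n+w-1$ points. Every $n\equiv1\pmod{w!}$ is admissible. We prove the following.
\begin{enumerate}
\item For all $n$, we have $A(n,d,w)\le S(n)+O(n^{\lceil\tau/2\rceil})$ (Theorem~\ref{upper}).
\item Multiset designs of any fixed strength, block size and index exist for all large orders satisfying the necessary divisibility conditions (Theorem~\ref{exist}). For index one they are codes with exactly $S(n)$ words, and they are perfect: each multiset of size $\tau$ lies in exactly one codeword.
\item Consequently, for admissible $n$,
\[
A(n,d,w)=S(n)+O\bigl(n^{\lceil\tau/2\rceil}\bigr)
\]
(Theorem~\ref{main}). This gives the first $\lfloor\tau/2\rfloor$ terms of $A(n,d,w)$. The formula also holds over every alphabet of size $q>\lfloor\tau/2\rfloor$. Over the non-negative integers with $d=4$ it holds for every $n$, and then the error exponent is best possible for even $w$. In general it fails without a condition on $n$ (Theorem~\ref{fail}).
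\end{enumerate}

The upper bound uses the weighted packing method of \cite{KK,FVY}. We obtain the weights by dividing one complete symmetric function by another, and the main work is to prove that they are positive. The construction relies on Keevash's decomposition theorem \cite{K2}. That theorem cannot be applied in one step, because the numbers of blocks with different support sizes have different orders of magnitude. We choose the blocks in order of support size, following a system of equations which guarantees that each stage leaves a divisible problem to the next.

Section~\ref{pre} contains definitions and the tools we quote. Section~\ref{sec:up} proves the upper bound, and Section~\ref{sec:des} constructs the designs. Section~\ref{sec:opt} gives the consequences for optimal codes, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{pre}
Throughout, $t,\tau\ge1$ are fixed, $w=t+\tau$ and $d=2t+2$. Asymptotic notation refers to $n\to\infty$, with all other parameters fixed. Let $[n]=\{1,\dots,n\}$, and let $\e_v$ be the $v$th unit vector.

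\subsection{CWCs with $\ell_1$-metric}
We identify a vector $x\in\bbZ_{\ge0}^n$ with a multiset on $[n]$. Its \emph{weight} is $|x|=\sum_vx_v$, and $\ell(x)$ is the size of its support $\supp(x)$. Its \emph{type} is the partition formed by its nonzero entries. We say that $x$ \emph{contains} $\mu$ if $\mu\le x$ in every coordinate. Let $M_s$ be the set of vectors of weight $s$. Then $|M_s|=\binom{n+s-1}{s}$ and $S(n)=|M_w|/|M_t|$.

An $(n,d,w)$ \emph{code} is a subset of $M_w$ with pairwise $\ell_1$-distances at least $d$. Its maximum size is $A(n,d,w)$, or $A_q(n,d,w)$ if all entries must be less than $q$. The distance between $x,x'\in M_w$ is $2w-2\sum_v\min\{x_v,x'_v\}$. Hence $\C\subset M_w$ is an $(n,d,w)$ code if and only if every $\mu\in M_\tau$ is contained in at most one codeword.

\subsection{Multiset designs}
A nonempty set $\B\subset M_w$ of \emph{blocks} is a $\tau$-$(n,w,\lambda)$ \emph{multiset design} if every multiset of size at most $\tau$ is contained in the same proportion of $\B$ as of $M_w$, and every multiset of size $\tau$ is contained in $\lambda$ blocks. With sets in place of multisets, this is the usual notion of a simple design. Equivalently, for $0\le i\le\tau$, every $\mu\in M_i$ is contained in exactly
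\begin{equation}\label{lam}
\lambda_i=\lambda\frac{|M_{w-i}|}{|M_t|}=\lambda\binom{n+w-1-i}{\tau-i}\Big/\binom{w-i}{\tau-i}
\end{equation}
blocks. So all $\lambda_i$ must be integers. A multiset design with $\lambda=1$ is an $(n,d,w)$ code of size $\lambda_0=S(n)$.

\begin{example}
On the points $0,1,2,3,4$, the multisets $000$, $014$, $023$, $113$, $122$, $244$, $334$ form a $2$-$(5,3,1)$ multiset design. Like the Fano plane, it has seven blocks and three blocks through each point.
\end{example}

\subsection{Matchings and decompositions}\label{tools}
The first tool is a special case of a theorem of Ehard, Glock and Joos.

\begin{theorem}[\cite{EGJ}]\label{nibble}
Fix $R\ge2$, $C>0$ and $0<\delta<1$, and let $\Delta\to\infty$. Consider an $R$-uniform hypergraph with edge set $E$, where $|E|\le\Delta^C$. Suppose each vertex is in at most $\Delta$ edges and each pair of vertices is in at most $\Delta^{1-\delta}$ edges. Given at most $\Delta^C$ functions $f:E\to\mathbb R_{\ge0}$ with $\sum_Ef\ge\Delta^{1+\delta}\max f$, there is a matching on which every given $f$ has sum $(1+o(1))\Delta^{-1}\sum_Ef$, uniformly in $f$.
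\end{theorem}

For the second tool, fix $k>j\ge1$ and a partition $\kappa=(\kappa_1,\dots,\kappa_k)$. A \emph{pattern} is a vector $\mu$ whose type is a submultiset of $\kappa$, and $\kappa\setminus\mu$ denotes the remaining parts. It is an \emph{$i$-pattern} if $\ell(\mu)=i$. A vector \emph{extends} $\mu$ if it agrees with $\mu$ on $\supp(\mu)$. The \emph{faces} of a $k$-pattern are the $\binom kj$ $j$-patterns that it extends.

An integer-valued function $r$ on the patterns with $\ell(\mu)\le j$ is \emph{consistent} if
\begin{equation}\label{cons}
m\,r(\mu)=\sum_{v\notin\supp(\mu)}r(\mu+a\e_v)
\end{equation}
whenever $\ell(\mu)<j$ and the part $a$ occurs exactly $m\ge1$ times in $\kappa\setminus\mu$. Such a function is determined by its values on $j$-patterns. For any family of $k$-patterns, the number of members extending $\mu$ is a consistent function of $\mu$. Given a family $\F$ of $(j+1)$-sets, a set is \emph{$\F$-free} if it includes no member of $\F$.

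\begin{theorem}[Keevash \cite{K2}]\label{keevash}
There is $h=h(k)$ such that for every $\gamma>0$ there is $c>0$ for which the following holds for large $n$. Let $\F$ be a family of $(j+1)$-subsets of $[n]$, and let $G$ be a set of $j$-patterns. Suppose that:
\begin{itemize}
\item[(K1)] The indicator function of $G$ is the restriction of a consistent function.
\item[(K2)] For some $D\ge\gamma n^{k-j}$, each member of $G$ is a face of $(1\pm c)D$ $k$-patterns that have $\F$-free support and all faces in $G$.
\item[(K3)] Let $y$ be any vector with $\ell(y)\le h$ whose nonzero entries take values among the parts of $\kappa$, and let $a$ be a part of $\kappa$. Then there are at least $\gamma n$ points $v\notin\supp(y)$ such that no member of $\F$ inside $\supp(y)\cup\{v\}$ contains $v$, and $G$ contains every $j$-pattern that is extended by $y+a\e_v$ and is nonzero at $v$.
\end{itemize}
Then there is a family of $k$-patterns with $\F$-free supports whose faces partition $G$.
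\end{theorem}

This is \cite[Theorem 3.1]{K2}, with the description of the decomposition lattice in \cite[Section 5]{K2}, specialized as follows; see also \cite[Section 4]{K3}. The group is $S_k$, and the labelled complex consists of all injections from subsets of $[k]$ to $[n]$ with $\F$-free image. A $j$-pattern $\mu$ is encoded by assigning to every such injection $\psi$ onto $\supp(\mu)$ the unit vector indexed by the map $\mu\circ\psi$. The molecule of $\phi:[k]\to[n]$ is the sum of the encoded faces of $\sum_i\kappa_i\e_{\phi(i)}$. The atoms are the encoded $j$-patterns. They have disjoint supports, so the system is elementary. By (K1), the degree vector of $G$ at a set $T$ is the sum, over patterns $\mu$ with support $T$, of $r(\mu)$ times the degree vector at $T$ of a molecule extending $\mu$. This is the lattice condition. Condition (K2) gives regularity with constant weights, and (K3) gives extendability one vertex at a time.

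\section{An Upper Bound for All Weights and Distances}\label{sec:up}
We look for positive weights on most of $M_\tau$ such that the vectors contained in a typical codeword have total weight one.

\subsection{Weights from polynomial division}
We use symmetric functions over $\mathbb Q$ in variables $z_1,z_2,\dots$, allowing infinite sums of homogeneous terms \cite{Mac}. Write $f[x]$ for the coefficient of $\prod_vz_v^{x_v}$ in $f$, and $f(1^n)$ for the value of $f$ when $n$ variables are $1$ and the rest are $0$. Let $p_m=\sum_vz_v^m$. Let $h_s$ be the sum of all monomials of degree $s$, with $h_s=0$ for $s<0$. Newton's identity is
\begin{equation}\label{newton}
sh_s=\sum_{m\ge1}p_mh_{s-m}.
\end{equation}
The $p_m$ are algebraically independent generators. As a polynomial in $p_1$ over $\mathbb Q[p_2,p_3,\dots]$, the function $h_t$ has degree $t$ and leading coefficient $1/t!$. Let $Qf$ be the quotient when $f$ is divided by $h_t$ in this sense. The map $Q$ is linear, lowers degrees by $t$, and commutes with multiplication by $p_m$ for $m\ge2$.

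\begin{lemma}\label{div}
Let $f$ be a fixed homogeneous symmetric function of degree $w$.
\begin{itemize}
\item[(a)] If $x\in M_w$ has at least $t$ entries equal to $1$, then $f[x]=\sum_{\mu\in M_\tau,\ \mu\le x}(Qf)[\mu]$.
\item[(b)] $\sum_{\mu\in M_\tau}(Qf)[\mu]=f(1^n)/|M_t|+O(n^{(\tau-1)/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
The remainder $f-h_tQf$ is a linear combination of products $p_1^ap_{m_1}\cdots p_{m_b}$ of degree $w$, with $a<t$ and all $m_i\ge2$. A monomial in such a product has at most $a$ exponents equal to $1$, which gives (a). The value of the product at $1^n$ is $n^{a+b}\le n^{(w+t-1)/2}$. Dividing by $h_t(1^n)=|M_t|$ gives (b).
\end{proof}

Our weights are the coefficients of $Y=Qh_w$. For a vector $\mu$, put
\[
\ell=\ell(\mu),\qquad\varepsilon=|\mu|-\ell,\qquad\sigma=\ell-\varepsilon .
\]
Let $\Be(b,c)=\int_0^1u^{b-1}(1-u)^{c-1}\,du$ be the beta function.

\begin{theorem}\label{pos}
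If $\mu\in M_\tau$ and $\sigma\ge2$, then $Y[\mu]\ge\sigma\,\Be(t+1,\ell)>0$.
\end{theorem}

\subsection{Positivity of the weights}
We write $Y$ as an explicit positive term plus corrections, and bound the corrections in a weighted Euclidean norm. Below, $\sum_{(i,m)}$ runs over the pairs with $2\le m\le\mu_i$. For such a pair we put $\mu'=\mu-m\e_i$, with parameters $\ell',\varepsilon',\sigma'$. Thus
\begin{equation}\label{cases}
(\ell',\sigma')=(\ell,\sigma+m)\ \text{ if }m<\mu_i,\qquad(\ell',\sigma')=(\ell-1,\sigma+m-2)\ \text{ if }m=\mu_i.
\end{equation}
For integers $b\ge1$ and $m,\ell\ge0$ we have
\begin{equation}\label{convex}
\frac{\Be(b,\ell+1)}{\Be(b+m,\ell+1)}=\prod_{i=0}^{\ell}\Bigl(1+\frac m{b+i}\Bigr)\ge1+\frac{m(\ell+1)}b,
\end{equation}
since the product is convex in $m$ and equality holds at $m=0,1$.

For $b\ge1$ define
\[
Z_b=\int_0^1u^{b-1}\prod_v\frac{1-uz_v}{1-z_v}\,du,\qquad\text{so that}\qquad Z_b[\mu]=\Be(b,\ell+1).
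\]
The logarithmic derivative of the product with respect to $u$ is $-\sum_{m\ge1}p_mu^{m-1}$. Integration by parts therefore gives
\begin{equation}\label{Z}
bZ_b=1+\sum_{m\ge1}p_mZ_{b+m}.
\end{equation}
For $\delta\ge2$, let $V_\delta(s)=Q(h_sZ_{s+\delta})$ for $0\le s\le t$, and $V_\delta(s)=0$ for $s<0$. In particular $V_\delta(t)=Z_{t+\delta}$. Put
\[
G_\delta(s)=V_\delta(s)-V_\delta(s-1),\qquad D_\delta(s)=sV_\delta(s)-(s+\delta-1)V_\delta(s-1).
\]

\begin{lemma}\label{ident}
For $\mu\in M_\tau$,
\begin{equation}\label{Y}
Y[\mu]=tZ_t[\mu]+\sum_{(i,m)}\sum_{k=1}^{m-1}V_m(t-k)[\mu'].
\end{equation}
For any vector $\mu$ and $1\le s\le t$,
\begin{equation}\label{D}
D_\delta(s)[\mu]=-\sum_{(i,m)}\sum_{k=1}^{m-1}G_{\delta+m}(s-k)[\mu'].
\end{equation}
\end{lemma}
\begin{proof}
Expanding $bh_bZ_b$ by (\ref{newton}) and by (\ref{Z}) shows that $h_b=\sum_{m\ge1}p_m(h_{b-m}Z_b-h_bZ_{b+m})$. The sum over $b>t$ telescopes, and using (\ref{Z}) once more we get
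\[
\sum_{b>t}h_b=\sum_{m\ge1}p_m\sum_{k=0}^{m-1}h_{t-k}Z_{t+m-k}
=h_t(tZ_t-1)+\sum_{m\ge2}p_m\sum_{k=1}^{m-1}h_{t-k}Z_{t+m-k}.
\]
Applying $Q$ and taking the coefficient at $\mu$ proves (\ref{Y}). With $b=s+\delta$, the same two identities give
\[
sh_sZ_b-(b-1)h_{s-1}Z_{b-1}=-h_{s-1}+\sum_{m\ge2}p_m(h_{s-m}Z_b-h_{s-1}Z_{b+m-1}).
\]
Since $Qh_{s-1}=0$, we obtain $D_\delta(s)=\sum_{m\ge2}p_m\bigl(V_{\delta+m}(s-m)-V_{\delta+m}(s-1)\bigr)$, which is (\ref{D}).
\end{proof}

For $0\le s\le t$, let $\omega_\delta(s)=\prod_{i=s+1}^t\frac{i+\delta-1}{i}$. This decreases in $s$ to $\omega_\delta(t)=1$, and $s\,\omega_\delta(s-1)=(s+\delta-1)\omega_\delta(s)$. Define
\[
\alpha_\delta(\mu)=\frac1{Z_{t+\delta}[\mu]}\Bigl(\sum_{s=1}^t\frac{\omega_\delta(s)}s\,D_\delta(s)[\mu]^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{norm}
For every $\delta\ge2$ and every vector $\mu$ with $\sigma\ge1$,
\[
\alpha_\delta(\mu)^2\le\frac{(\delta-1)\varepsilon+2t+4}{\sigma+1}.
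\]
\end{lemma}
\begin{proof}
We first derive a recursion. For real $X,X'$ we have
\[
a(X-X')^2-\frac{(sX-aX')^2}s=(a-s)\Bigl(X^2-\frac asX'^2\Bigr).
\]
Take $a=s+\delta-1$, $X=V_\delta(s)[\mu]$ and $X'=V_\delta(s-1)[\mu]$. Multiply by $\omega_\delta(s)$ and sum over $1\le s\le t$. The right side telescopes. As $G_\delta(0)=V_\delta(0)$, we find for every $\mu$ that
\begin{equation}\label{energy}
\sum_{s=0}^t(s+\delta-1)\,\omega_\delta(s)\,G_\delta(s)[\mu]^2=\bigl(\alpha_\delta(\mu)^2+\delta-1\bigr)Z_{t+\delta}[\mu]^2.
\end{equation}
Put $b=t+\delta$. For $1\le k<m$ and $k\le s\le t$,
\[
\frac{\omega_\delta(s)/s}{(s-k+\delta+m-1)\,\omega_{\delta+m}(s-k)}
=\frac{\prod_{i=1}^{k-1}(s-i)\prod_{i=0}^{m-k-2}(s+\delta+i)}{b(b+1)\cdots(b+m-1)}.
\]
The $m-2$ factors in the numerator are at most $b,b+1,\dots,b+m-3$, respectively. So the square root of this ratio is at most $\frac1{b+m-2}\le\frac{b+1}{b(b+m-1)}$. By (\ref{D}), the triangle inequality and (\ref{energy}),
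\begin{equation}\label{rec}
\alpha_\delta(\mu)\le\sum_{(i,m)}\theta_{i,m}\bigl(\alpha_{\delta+m}(\mu')^2+\delta+m-1\bigr)^{1/2},\qquad
\theta_{i,m}=\frac{(m-1)(b+1)}{b(b+m-1)}\cdot\frac{Z_{b+m}[\mu']}{Z_b[\mu]}.
\end{equation}

We now use induction on $|\mu|$, for all $\delta$ at once. If $\varepsilon=0$, the sum in (\ref{rec}) is empty. Otherwise $\ell\ge2$, and so
\[
L:=(\delta-1)\ell+2t+4\ge2(b+1).
\]
Put $L_m=L+m\ell$. By (\ref{cases}) and $\sigma+1\le\ell$, we have $\sigma'\ge\sigma$ and $\frac{\ell'+1}{\sigma'+1}\le\frac\ell{\sigma+1}$. The induction hypothesis gives
\begin{equation}\label{ih}
\alpha_{\delta+m}(\mu')^2+\delta+m-1\le\frac{(\delta+m-1)(\ell'+1)+2t+4}{\sigma'+1}\le\frac{L_m}{\sigma+1}.
\end{equation}
Let $\beta_m=\frac{b+1}b\cdot\frac{\Be(b+m,\ell+1)}{\Be(b,\ell+1)}$. For $m\ge1$, inequality (\ref{convex}) yields
\[
\frac1{\beta_m}\ge1+\frac{m\ell}{b+1}\ge1+\frac{2m\ell}L.
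\]
The factorial formula for the beta function shows that
\[
\theta_{i,m}=\frac{(m-1)(\beta_{m-1}-\beta_m)}{\ell+1}\ \text{ if }m<\mu_i,\qquad
\theta_{i,m}=\frac{(m-1)\beta_{m-1}}{\ell}\ \text{ if }m=\mu_i.
\]
For each $i\in\supp(\mu)$, summation by parts now gives
\[
\sum_{m=2}^{\mu_i}\theta_{i,m}L_m\le\frac1\ell\sum_{m=1}^{\mu_i-1}\beta_m\bigl(mL_{m+1}-(m-1)L_m\bigr)
=\frac1\ell\sum_{m=1}^{\mu_i-1}\beta_m(L+2m\ell)\le\frac{(\mu_i-1)L}\ell .
\]
Thus $\sum_{(i,m)}\theta_{i,m}L_m\le\varepsilon L/\ell$. In particular $\sum_{(i,m)}\theta_{i,m}\le1$, because $\varepsilon<\ell$. By (\ref{rec}), (\ref{ih}) and the Cauchy--Schwarz inequality, $\alpha_\delta(\mu)^2\le\varepsilon L/(\ell(\sigma+1))$. This is at most the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Fix $(i,m)$ and $1\le k<m$. We claim that
\begin{equation}\label{Vlow}
V_m(t-k)[\mu']\ge-\Bigl(\frac{k\,\alpha_m(\mu')^2}{t+m-k}\Bigr)^{1/2}Z_{t+m}[\mu'].
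\end{equation}
For $k>t$ the left side is zero. For $k\le t$, telescoping gives
\[
\omega_m(t-k)V_m(t-k)=Z_{t+m}-\sum_{s=t-k+1}^t\frac{\omega_m(s)}sD_m(s).
\]
In this sum, $\frac{\omega_m(s)}s=\frac{\omega_m(s-1)}{s+m-1}\le\frac{\omega_m(t-k)}{t+m-k}$. Take coefficients at $\mu'$, discard the positive term $Z_{t+m}[\mu']$, and apply Cauchy--Schwarz. Since $\omega_m(t-k)\ge1$, this proves (\ref{Vlow}).

As $\sigma\ge2$, we have $\sigma'\ge m$ by (\ref{cases}). So Lemma~\ref{norm} gives $\alpha_m(\mu')^2\le\ell'+1+\frac{2(t+1)}{m+1}$. Using $\sqrt X\le(1+X)/2$, then $t+m-k\ge t+1$, and finally (\ref{convex}), we obtain
\begin{align*}
\sum_{k=1}^{m-1}\Bigl(\frac{k\,\alpha_m(\mu')^2}{t+m-k}\Bigr)^{1/2}
&\le\sum_{k=1}^{m-1}\Bigl(\frac12+\frac k{m+1}+\frac{k(\ell'+1)}{2(t+m-k)}\Bigr)\\
&\le\sum_{k=1}^{m-1}\Bigl(1+\frac{k(\ell'+1)}{t+m-k}\Bigr)\le\sum_{k=1}^{m-1}\frac{Z_{t+m-k}[\mu']}{Z_{t+m}[\mu']}.
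\end{align*}
Hence the pair $(i,m)$ contributes at least $-\sum_{k=1}^{m-1}Z_{t+k}[\mu']$ to (\ref{Y}). For fixed $i\in\supp(\mu)$,
\[
\sum_{m=2}^{\mu_i}\sum_{k=1}^{m-1}Z_{t+k}[\mu']=\sum_{k=1}^{\mu_i-1}\bigl(\Be(t+k,\ell)+(\mu_i-1-k)\Be(t+k,\ell+1)\bigr)=(\mu_i-1)\Be(t+1,\ell),
\]
where the last sum telescopes because $\Be(b,\ell+1)=\Be(b,\ell)-\Be(b+1,\ell)$. Finally $tZ_t[\mu]=\ell\,\Be(t+1,\ell)$. Therefore $Y[\mu]\ge(\ell-\varepsilon)\Be(t+1,\ell)$.
\end{proof}

\subsection{The bound}
Call $\mu\in M_\tau$ \emph{wide} if $\ell(\mu)>\lceil\tau/2\rceil$. For an $(n,d,w)$ code $\C$, let $\C'$ consist of the codewords that contain only wide members of $M_\tau$. Let $U(\C)$ be the number of members of $M_\tau$ contained in no word of $\C'$.

\begin{theorem}\label{upper}
There is $c=c(t,\tau)>0$ such that every $(n,d,w)$ code $\C$ satisfies
\[
|\C|\le S(n)-c\,U(\C)+O\bigl(n^{\lceil\tau/2\rceil}\bigr).
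\]
In particular, $A(n,d,w)\le S(n)+O(n^{\lceil\tau/2\rceil})$.
\end{theorem}
\begin{proof}
Only $O(n^{\lceil\tau/2\rceil})$ members of $M_\tau$ are not wide, and each lies in at most one codeword. So $|\C\setminus\C'|=O(n^{\lceil\tau/2\rceil})$.

Let $x\in\C'$. If the entries of $x$ larger than one had sum at least $\tau$, taking them one after another would produce a member of $M_\tau$ that is contained in $x$ and is not wide. Hence $x$ has more than $t$ entries equal to $1$. By Lemma~\ref{div} with $f=h_w$,
\[
|\C'|=\sum_{x\in\C'}\ \sum_{\mu\in M_\tau,\ \mu\le x}Y[\mu]=S(n)+O\bigl(n^{(\tau-1)/2}\bigr)-\sum_\mu Y[\mu],
\]
where the last sum is over the $U(\C)$ uncovered vectors. A wide vector has $\sigma=2\ell-\tau\ge2$, so its weight is at least a positive constant by Theorem~\ref{pos}. The other vectors have bounded weights and contribute $O(n^{\lceil\tau/2\rceil})$.
\end{proof}

\section{Existence of Multiset Designs}\label{sec:des}
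In this section $\lambda\ge1$ is fixed, and all the numbers $\lambda_i$ in (\ref{lam}) are assumed to be integers.

\subsection{A triangular system of equations}
The equations that define a design mix blocks of many support sizes. We replace them by a larger system which can be solved one support size at a time.

Let $\pi$ be a partition with $u$ parts and sum $|\pi|$. Let $K(\pi)$ be the number of distinct orderings $(c_1,\dots,c_u)$ of its parts, and let $\aut(\pi)=u!/K(\pi)$. For $x\in\bbZ^n$, let $F_\pi(x)$ be the number of these orderings for which
\[
x=c_1\e_{v_1}+\dots+c_u\e_{v_u}\qquad\text{for some }v_1\le\dots\le v_u.
\]
Up to sign, these are the coefficients of the forgotten symmetric functions \cite{Mac}.

\begin{lemma}\label{F}
Let $x\in M_{|\pi|}$.
\begin{itemize}
\item[(a)] $0\le F_\pi(x)\le K(\pi)$, with equality on the right if $\ell(x)=1$ or if all parts of $\pi$ are $1$.
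\item[(b)] If $\ell(x)\ge u$, then $F_\pi(x)$ is $1$ when $x$ has type $\pi$, and $0$ otherwise.
\item[(c)] The sum of $F_\pi$ over $M_{|\pi|}$ is $K(\pi)|M_u|$.
\item[(d)] Let $\pi^+$ be obtained by adjoining a new part $a$ to $\pi$, and $\pi^{(i)}$ by adding $a$ to its $i$th part. For all $y\in\bbZ^n$,
\[
\aut(\pi^+)F_{\pi^+}(y)=\sum_{v\in[n]}\aut(\pi)F_\pi(y-a\e_v)+\sum_{i=1}^u\aut(\pi^{(i)})F_{\pi^{(i)}}(y).
\]
\end{itemize}
\end{lemma}
\begin{proof}
The points $v_i$ are determined by $x$ and the ordering, so (a)--(c) follow from the definition. For (d), regard the parts as distinguishable. Then $\aut(\pi)F_\pi(y)$ counts the ways to arrange them in $n$ ordered lists, possibly empty, with list $v$ having sum $y_v$. In such an arrangement for $\pi^+$, the new part either heads some list $v$ or directly follows some part $i$. Delete it in the first case, and merge it into part $i$ in the second.
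\end{proof}

Let $\B\subset M_w$. For a vector $\mu$ and a partition $\pi$ with $u\ge t$ parts and $|\mu|+|\pi|=w$, define the \emph{deficiency}
\[
r(\mu,\pi)=K(\pi)\lambda_{w-u}-\sum_{x\in\B}F_\pi(x-\mu).
\]
It is an integer. The \emph{level} of $(\mu,\pi)$ is $\ell(\mu)+u-t$, which lies between $0$ and $\tau$. If all deficiencies vanish, then $\B$ is a $\tau$-$(n,w,\lambda)$ multiset design, as one sees by taking all parts of $\pi$ equal to $1$. The next lemma shows that divisibility passes automatically from one level to the next.

\begin{lemma}\label{inherit}
Let $1\le j\le\tau$, and suppose all deficiencies of level $j-1$ vanish. For each partition $\kappa$ of $w$ with $t+j$ parts, the function $r_\kappa(\mu)=r(\mu,\kappa\setminus\mu)$ is consistent.
\end{lemma}
\begin{proof}
By (\ref{lam}) and Lemma~\ref{F}(c),
\[
r(\mu,\pi)=\sum_{x\in M_w}\Bigl(\frac\lambda{|M_t|}-1_\B(x)\Bigr)F_\pi(x-\mu).
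\]
So Lemma~\ref{F}(d) gives, whenever $\pi$ has at least $t$ parts and $|\mu|+|\pi|+a=w$,
\[
\aut(\pi^+)\,r(\mu,\pi^+)=\sum_{v\in[n]}\aut(\pi)\,r(\mu+a\e_v,\pi)+\sum_i\aut(\pi^{(i)})\,r(\mu,\pi^{(i)}).
\]
Apply this with $\ell(\mu)<j$ and $\pi^+=\kappa\setminus\mu$. The terms with $v\in\supp(\mu)$ and all terms of the last sum have level $j-1$, so they vanish. The ratio $\aut(\pi^+)/\aut(\pi)$ is the multiplicity of $a$ in $\pi^+$. What remains is (\ref{cons}).
\end{proof}

\subsection{Decompositions with small intersections}
To keep later deficiencies non-negative, the blocks chosen at level $j$ must pairwise share at most $j$ points. We arrange this by the standard scheme of a random reserve, an approximate matching and a greedy cover, as in \cite{K1,GKLO}.

\begin{lemma}\label{decomp}
Fix $j,C\ge1$ and a partition $\kappa$ with $k=t+j$ parts, and let $n$ be large. Let $\D$ be a family of $j$-sets with at most $C$ members through any $(j-1)$-set. Let $\F$ be a family of $(j+1)$-sets with at most $C$ members through any $j$-set. Let $r$ be consistent, and suppose that
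\[
0\le r(\mu)\le\lambda K(\kappa\setminus\mu)
\]
for every $j$-pattern $\mu$, with equality on the right unless $\supp(\mu)\in\D$. Then there is a family of $k$-patterns such that
\begin{itemize}
\item[(i)] each pattern $\mu$ with $\ell(\mu)\le j$ is extended by exactly $r(\mu)$ members;
\item[(ii)] the supports of the members are $\F$-free and pairwise share at most $j$ points.
\end{itemize}
\end{lemma}
\begin{proof}
Place $r(\mu)$ \emph{tokens} on each $j$-pattern $\mu$. The support of a token is $\supp(\mu)$, and a token or $j$-pattern is \emph{clean} if its support is not in $\D$. Each chosen $k$-pattern will use one token on each of its faces. By consistency, (i) holds if every token is used exactly once. Each $j$-set supports at most $C_0$ tokens for some constant $C_0$, so it will lie in at most $C_0$ chosen supports.

A \emph{completion} of a $j$-pattern $\mu$ is a $k$-pattern with $\F$-free support that extends $\mu$, together with one clean token on each face other than $\mu$. We use the following observation several times.
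\begin{itemize}
\item[$(*)$] Suppose a family of $i$-sets has $o(n)$ members through each $(i-1)$-set. Then only $o(n^t)$ of the $k$-patterns extending $\mu$ have a member of the family inside their support but not inside $\supp(\mu)$.
\end{itemize}
Indeed, such a member contains one of the $t$ new points, and this point has $o(n)$ choices once the others are fixed.

The product $W$ of $\lambda K(\kappa\setminus\nu)$ over the faces $\nu$ of a $k$-pattern depends only on $\kappa,j,\lambda$. Each $\mu$ is extended by $K(\kappa\setminus\mu)\binom{n-j}t$ $k$-patterns. By $(*)$, every $j$-pattern therefore has $(1+o(1))D_0$ completions, where $D_0=W\binom nt/\lambda$. Put $N=\binom kj$ and $\rho=1/(2C_0)$.

\emph{Step 1: the reserve.} Independently for each $j$-set outside $\D$, reserve at most one of its tokens, each with probability $\rho$. With high probability the following hold.
\begin{itemize}
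\item[(R1)] Every $j$-pattern has $(1+o(1))\rho^{N-1}D_0$ completions with all tokens reserved, and $(1+o(1))(1-\rho)^{N-1}D_0$ completions with no token reserved.
\item[(R2)] The patterns with a reserved token, together with $\F$, satisfy (K3) for some constant $\gamma>0$.
\item[(R3)] Every $(j-1)$-set lies in the supports of $\Omega(n)$ clean unreserved tokens.
\end{itemize}
In (R1) the expectations are as stated. A $j$-set with $i\ge1$ points outside $\supp(\mu)$ affects $O(n^{t-i})$ completions, and there are $O(n^i)$ such sets. The squared effects sum to $O(n^{2t-1})$, so the bounded differences inequality applies. In (R2) and (R3), all but $O(1)$ choices of the new point succeed with probability bounded below. Different points involve different $j$-sets, so Chernoff's bound applies. Only polynomially many events are involved. Fix a reserve with these properties.

\emph{Step 2: an approximate matching.} Form a hypergraph whose vertices are the clean unreserved tokens and the $(j+1)$-subsets of $[n]$. Take any $k$-pattern with $\F$-free support and any choice of one such token on each face. These $N$ tokens and the $(j+1)$-subsets of the support form an edge.

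By (R1), all tokens in the hypergraph have degree $(1+o(1))\Delta$, where $\Delta=\Theta(n^t)$ is the maximum degree. The degrees of $(j+1)$-sets and of pairs of vertices are $O(n^{t-1})$. For each $(j-1)$-set $T$, give an edge weight equal to the number of its tokens whose support includes $T$. By (R3), the total weight is $\Omega(n\Delta)$.

Apply Theorem~\ref{nibble} with $\delta=1/(2t)$. It gives $k$-patterns that satisfy (ii) and use distinct tokens. The supports of the unreserved tokens left over, including those that are not clean, pass through each $(j-1)$-set at most $\eta n$ times, where $\eta=o(1)$. We may assume $\eta n\ge1$.

\emph{Step 3: covering the leftover.} Let $\eta_i=\eta^{2^{-i}}$. For $1\le i<j$, call an $i$-set \emph{saturated} once it lies in at least $\eta_in^{j-i}$ supports chosen in this step. Treat the leftover tokens in turn. For a token on $\mu$, choose a completion of $\mu$ such that:
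\begin{itemize}
\item all its tokens are reserved and still unused;
\item its support shares at most $j$ points with each support chosen before;
\item every saturated subset of its support lies in $\supp(\mu)$.
\end{itemize}
We check that this is always possible. For $0\le i<j$, an $i$-set lies in the supports of at most $\eta n^{j-i}$ leftover tokens. Hence it never lies in more than $3\eta_in^{j-i}$ supports chosen in this step. For $i\le j-2$, it follows that an $i$-set lies in $O(n\eta_i/\eta_{i+1})=o(n)$ saturated $(i+1)$-sets. It also follows that a $(j-1)$-set lies in the supports of $O(\eta_{j-1}n)=o(n)$ used reserved tokens. Finally, each $j$-set lies in $O(1)$ of the $(j+1)$-subsets of chosen supports. By $(*)$, the three rules exclude only $o(n^t)$ of the $\Theta(n^t)$ reserved completions in (R1).

\emph{Step 4: the exact decomposition.} Let $G$ be the set of patterns with an unused token. All these tokens are reserved, so each $j$-set supports at most one of them. Let $\F'$ consist of $\F$ and all $(j+1)$-subsets of chosen supports.

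Subtracting from $r(\mu)$ the number of chosen patterns extending $\mu$ gives a consistent function, so $G$ satisfies (K1). By (R1), $(*)$ and the estimates of Step 3, the pair $G,\F'$ satisfies (K2) with $D=\rho^{N-1}D_0$ and relative error $o(1)$. By the same estimates, only $o(n)$ of the points counted in (R2) have been lost, so (K3) holds with $\gamma/2$.

Theorem~\ref{keevash} now supplies $k$-patterns with $\F'$-free supports that use up the remaining tokens. Any two of these share fewer than $j$ points, since each $j$-set supports at most one member of $G$. Thus (i) and (ii) hold.
\end{proof}

\subsection{The existence theorem}
\begin{theorem}\label{exist}
Fix $w>\tau\ge1$ and $\lambda\ge1$. For all sufficiently large $n$, a $\tau$-$(n,w,\lambda)$ multiset design exists if and only if
\[
\binom{w-i}{\tau-i}\ \Big|\ \lambda\binom{n+w-1-i}{\tau-i}\qquad\text{for all }0\le i<\tau.
\]
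The design can be chosen to have $O(n^j)$ blocks of support size at most $t+j$, for each $0\le j\le\tau$.
\end{theorem}
\begin{proof}
Necessity follows from (\ref{lam}). For sufficiency, we construct $\B_0\subset\dots\subset\B_\tau\subset M_w$ such that:
\begin{itemize}
\item[(a)] all deficiencies of $\B_j$ of level at most $j$ vanish;
\item[(b)] the supports of any two blocks of $\B_j$ share at most $j$ points;
\item[(c)] each $j$-set lies in the supports of $O(1)$ blocks of $\B_j$.
\end{itemize}
Let $\B_0=\{w\e_1,\dots,w\e_\lambda\}$. A pair of level zero has $\mu=0$ and $u=t$. Its deficiency is $\lambda K(\pi)-\lambda K(\pi)=0$ by Lemma~\ref{F}(a). Properties (b) and (c) are clear.

Suppose $\B_{j-1}$ has been constructed. Let $\D$ consist of the $j$-subsets of its supports. By (c), each $(j-1)$-set lies in $O(1)$ members of $\D$. For each partition $\kappa$ of $w$ with $t+j$ parts, the function $r_\kappa$ of $\B_{j-1}$ is consistent by Lemma~\ref{inherit}. If $\mu$ is a $j$-pattern, then $\pi=\kappa\setminus\mu$ has $t$ parts, and
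\[
r_\kappa(\mu)=\lambda K(\pi)-\sum_{x\in\B_{j-1},\ x\ge\mu}F_\pi(x-\mu).
\]
By (b) the sum has at most one term, and it is empty unless $\supp(\mu)\in\D$. So Lemma~\ref{F}(a) shows that $r_\kappa$ satisfies the hypotheses of Lemma~\ref{decomp}.

Apply that lemma to these partitions $\kappa$ one after another. Each time, let $\F$ consist of the $(j+1)$-subsets of the supports of all blocks chosen so far. Each application adds $O(1)$ supports through any $j$-set, so the condition on $\F$ persists. Adjoin all the new blocks to $\B_{j-1}$ to form $\B_j$. Then (b) and (c) hold, and $O(n^j)$ blocks have been added.

It remains to check (a). Let $(\mu,\pi)$ have level at most $j$, where $\pi$ has $u$ parts. A new block $x\ge\mu$ satisfies
\[
\ell(x-\mu)\ge t+j-\ell(\mu)\ge u.
\]
By Lemma~\ref{F}(b), $F_\pi(x-\mu)$ is $1$ if the level is exactly $j$, $x$ extends $\mu$, and $x-\mu$ has type $\pi$. Otherwise it is $0$. So the deficiencies of level below $j$ remain zero. A pair of level $j$ has the form $(\mu,\kappa\setminus\mu)$ for a unique $\kappa$. Its deficiency decreases by exactly $r_\kappa(\mu)$, and so becomes zero.

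All deficiencies of $\B_\tau$ vanish, so it is the required design.
\end{proof}

\section{Sizes of Optimal CWCs}\label{sec:opt}
\begin{theorem}\label{main}
Fix $w>\tau\ge1$ and let $d=2(w-\tau+1)$. For all sufficiently large admissible $n$,
\[
\frac{\binom{n+w-1}\tau}{\binom w\tau}\le A(n,d,w)\le\frac{\binom{n+w-1}\tau}{\binom w\tau}+O\bigl(n^{\lceil\tau/2\rceil}\bigr).
\]
For the same lengths and every $q\ge2$, we have $A_q(n,d,w)=S(n)+O\bigl(n^{\max\{\lceil\tau/2\rceil,\ \tau-q+1\}}\bigr)$.
\end{theorem}
\begin{proof}
The first statement combines Theorem~\ref{upper} with Theorem~\ref{exist} for $\lambda=1$. A block with an entry at least $q$ has support size at most $w-q+1=t+(\tau-q+1)$. Deleting all such blocks from the design loses $O(n^{\max\{0,\tau-q+1\}})$ words and leaves a $q$-ary code.
\end{proof}

For instance, $A(n,6,10)=\frac1{45}\binom{n+9}8+O(n^4)$ for admissible $n$. At distance four, no condition on $n$ is needed.

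\begin{corollary}
For fixed $w\ge2$ and all $n$,
\[
A(n,4,w)=\frac1n\binom{n+w-1}w+O\bigl(n^{\lfloor w/2\rfloor}\bigr).
\]
For even $w$, the exponent in the error term cannot be reduced.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{upper} with $t=1$. The lower bound is the known checksum construction \cite{GS,KT}. Index the coordinates by an abelian group of order $n$. The $n$ classes of $M_w$ on which $\sum_vx_vv$ is constant are codes of distance four, and one of them has at least the average size.

For the last claim, take the group $\bbZ_2^m$, with $n=2^m$. The sum of a nontrivial character over the checksums of $M_w$ is the coefficient of $u^w$ in $(1-u^2)^{-n/2}$. So for even $w$ the zero class has size
\[
\frac1n\binom{n+w-1}w+\frac{n-1}n\binom{n/2+w/2-1}{w/2},
\]
and the second term has order $n^{w/2}$.
\end{proof}

At larger distances, the arithmetic of $n$ can affect much higher terms.

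\begin{theorem}\label{fail}
Let $d=8$ and $w\ge9$, so that $\tau=w-3$. For $n\equiv9\pmod{20}$, we have $A(n,8,w)\le S(n)-\Omega(n^{\tau-2})$.
\end{theorem}
\begin{proof}
Let $\C$ be a code and put $E=U(\C)+n^{\lceil\tau/2\rceil}$. Let $g(\mu)$ be the number of words of $\C'$ containing $\mu$, and define $\lambda_i$ by (\ref{lam}) with $\lambda=1$. The coefficient $(h_ih_{w-i})[x]$ counts the members of $M_i$ contained in $x$. So Lemma~\ref{div} with $f=h_ih_{w-i}$ gives
\begin{equation}\label{avg}
\sum_{\mu\in M_i}\bigl(g(\mu)-\lambda_i\bigr)=O(E).
\end{equation}

Let $\mu\in M_{\tau-1}$, and suppose that $a$ of the $n$ vectors $\mu+\e_v$ are not covered by $\C'$. A codeword contains at most four of these $n$ vectors. Since $\lambda_{\tau-1}=(n+3)/4=\lceil n/4\rceil$, we get $g(\mu)\ge\lambda_{\tau-1}-a$. Hence the negative terms in (\ref{avg}) for $i=\tau-1$ total $O(E)$, and so
\begin{equation}\label{abs}
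\sum_{\mu\in M_{\tau-1}}|g(\mu)-\lambda_{\tau-1}|=O(E).
\end{equation}

Now let $\mu\in M_{\tau-2}$. For a codeword $x\ge\mu$, the vector $x-\mu$ has weight five. Therefore
\[
5g(\mu)\ge\sum_vg(\mu+\e_v)+\sum_vg(\mu+2\e_v)\ge\frac{n(n+3)}4+n-b(\mu)=5\lambda_{\tau-2}-3-b(\mu),
\]
where the $b(\mu)$ are non-negative integers with sum $O(E)$, by (\ref{abs}) and the definition of $U(\C)$. The integer $5\lambda_{\tau-2}=(n+3)(n+4)/4$ is congruent to $4$ modulo $5$. It follows that $g(\mu)\ge\lambda_{\tau-2}+\frac15-b(\mu)$.

Summing over $\mu$ and using (\ref{avg}) gives $n^{\tau-2}=O(E)$. Since $\tau\ge6$, we have $\tau-2>\lceil\tau/2\rceil$. Thus $U(\C)=\Omega(n^{\tau-2})$, and Theorem~\ref{upper} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:con}
We have proved that multiset designs exist for all large orders allowed by divisibility. We have also determined $A(n,d,w)$ up to roughly its square root, for every fixed weight and distance and all admissible lengths. To this precision, an optimal code of length $n$ over the non-negative integers has the size of a Steiner system on $n+w-1$ points.

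Our results do not give the exact value of $A(n,d,w)$. The remaining terms depend on the codewords that contain a non-wide vector, and these need a separate analysis. It also remains to decide for which inadmissible lengths the formula holds, since Theorem~\ref{fail} shows that it does not hold for all of them. Finally, our proofs require $w$ to be fixed. An extension to weights growing with $n$ would be valuable for duplication-correcting codes.

\begin{thebibliography}{99}
\bibitem{GS} R. L. Graham and N. J. A. Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 26, pp. 37--43, 1980.
\bibitem{BSSS} A. E. Brouwer, J. B. Shearer, N. J. A. Sloane, and W. D. Smith, ``A new table of constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, pp. 1334--1380, 1990.
\bibitem{Rodl} V. R\"odl, ``On a packing and covering problem,'' \emph{European J. Combin.}, vol. 6, pp. 69--78, 1985.
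\bibitem{K1} P. Keevash, ``The existence of designs,'' arXiv:1401.3665.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, ``The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,'' \emph{Mem. Amer. Math. Soc.}, vol. 284, 2023.
\bibitem{JFSB} S. Jain, F. Farnoud, M. Schwartz, and J. Bruck, ``Duplication-correcting codes for data storage in the DNA of living organisms,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, pp. 4996--5010, 2017.
\bibitem{KT} M. Kova\v{c}evi\'c and V. Y. F. Tan, ``Codes in the space of multisets---coding for permutation channels with impairments,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, pp. 5156--5169, 2018.
\bibitem{GGR} A. V. Geramita, D. Gregory, and L. Roberts, ``Monomial ideals and points in projective space,'' \emph{J. Pure Appl. Algebra}, vol. 40, pp. 33--62, 1986.
\bibitem{CMZ} T. Chen, Y. Ma, and X. Zhang, ``Optimal codes with small constant weight in $\ell_1$-metric,'' arXiv:2003.00483.
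\bibitem{WCZ} X. Wei, T. Chen, and X. Zhang, ``Optimal ternary codes with weight $w$ and distance $2w-2$ in $\ell_1$-metric,'' arXiv:2011.04932.
\bibitem{KEZ} A. Kreindel, I. Barouch Essayag, and A. L. Zabokritskiy, ``Multiset deletion codes: cyclic syndrome constructions, bounds, and exact results,'' arXiv:2601.05636.
\bibitem{Zab} A. L. Zabokritskiy, ``Cyclic checksums are eventually optimal for multiset packings over prime alphabets,'' arXiv:2607.13733.
\bibitem{JM} D. M. Johnson and N. S. Mendelsohn, ``Extended triple systems,'' \emph{Aequationes Math.}, vol. 8, pp. 291--298, 1972.
\bibitem{AHM} A. Assaf, A. Hartman, and E. Mendelsohn, ``Multi-set designs---designs having blocks with repeated elements,'' \emph{Congr. Numer.}, vol. 48, pp. 7--24, 1985.
\bibitem{KK} A. A. Kulkarni and N. Kiyavash, ``Nonasymptotic upper bounds for deletion correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 5115--5130, 2013.
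\bibitem{FVY} A. Fazeli, A. Vardy, and E. Yaakobi, ``Generalized sphere packing bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, pp. 2313--2334, 2015.
\bibitem{K2} P. Keevash, ``The existence of designs II,'' arXiv:1802.05900.
\bibitem{EGJ} S. Ehard, S. Glock, and F. Joos, ``Pseudorandom hypergraph matchings,'' \emph{Combin. Probab. Comput.}, vol. 29, pp. 868--885, 2020.
\bibitem{K3} P. Keevash, ``Coloured and directed designs,'' arXiv:1807.05770.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.
\end{thebibliography}

\end{document}
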